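\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Entropy solutions of the undamped wave equation with nonconvex Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waves in a material with hysteresis may carry shocks when the hysteresis loops are not convex, and models of such materials are therefore usually regularized by viscosity. In this paper we remove the viscosity from the wave equation with a nonlinear elastic law and Preisach hysteresis, in up to three space dimensions and for all data of finite energy. The Preisach density lies between two positive constants, which may be arbitrarily small, and no convexity is assumed. We prove that a subsequence of the viscous stresses and velocities converges strongly to a global entropy solution. We then describe all entropy solutions. Their shocks lie on countably many Lipschitz hypersurfaces, which carry all the dissipation not due to hysteresis, and away from the shocks the Preisach switching law holds exactly. The main tool is an energy balance valid at almost every single material point.
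\end{abstract}

\noindent
2020 AMS Classification: 35L65, 35L67, 47J40, 74N30

\section*{Introduction}

Piezoelectric ceramics, ferromagnets and rocks lose energy through hysteresis even in very slow processes. A basic model for waves in such media is
\begin{equation}\label{wave}
\eps_{tt}=\Delta\sigma,\qquad \eps=\beta(\sigma)+\PP[\sigma],
\end{equation}
where $\beta$ is an increasing function and $\PP$ is a Preisach operator. It describes a rod in one dimension, transverse magnetic waves in two, and sound in three.

The main question is whether hysteresis alone dissipates enough to control large solutions. The existence theorem of Kaltenbacher and Krej\v c\'\i\ \cite{kk} for a piezoelectric rod needs viscosity, and the temperature-dependent version of Krej\v c\'\i\ and Monteiro \cite{km} needs couple stress as well. Two theories are available without such terms. Krej\v c\'\i\ \cite{k89,k93,k96} showed that solutions stay regular in the range of amplitudes where the loops are convex. Visintin \cite{vis} constructed weak solutions without convexity, in any dimension, when $\beta$ is linear. He replaces the switching law of the relays by a confinement condition and an energy inequality integrated over the whole body. That inequality leaves open where the switching law holds, since energy lost in a shock could pay for a violation somewhere else. For first order scalar equations with hysteresis one has Kruzhkov entropies and much more is known, see \cite{bm,gm}.

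Here we develop a theory for large data which allows both shocks and a nonlinear $\beta$. We prove strong convergence of viscous approximations to a solution satisfying a local energy inequality. We then show that every such solution has a rectifiable shock set, with strong traces and the Rankine--Hugoniot condition, and obeys the Preisach law exactly off this set. The hysteresis may be arbitrarily weak compared with the elastic nonlinearity. For $\PP=0$, in contrast, the inviscid limit is understood in one dimension under conditions on $\beta''$ \cite{dip} and for smooth solutions \cite{kn}, while to our knowledge it is open beyond shock formation for general data in higher dimensions. Even in one dimension, concentration of the dissipation on shocks is a delicate matter for systems without $BV$ bounds, see \cite{amt}.

The main observation is that changing the stress by an amount $a$ costs at least $ca^3$ in hysteresis dissipation. This gives compactness. Moreover, the dissipation dominates the commutator in a Duchon--Robert identity \cite{dr} taken in the time variable only, so that the energy balance can be localized to a single material point. We borrow fractional relays and the confinement condition from \cite{vis}, the dissipation distance from the theory of rate-independent systems \cite{mr}, and the strategy of classifying blow-ups from \cite{dow}.

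Our results have limits. The model is isothermal with a scalar stress, and the lower bound on the density excludes exact saturation. We do not prove uniqueness. On the shocks themselves, the change of memory is only restricted by an inequality, and Example~\ref{ex} shows that the usual rule for jumps is not stable under limits of entropy solutions. Whether viscous limits always obey that rule remains open.

Section~\ref{mod} introduces the states of the material. The two main theorems are stated in Section~\ref{pde} and proved in Sections~\ref{exi} and~\ref{str}. An inversion lemma needed for the viscous problem is given in Section~\ref{inv}.

\section{The model}\label{mod}

We call $\sigma$ the stress and $\eps$ the strain. For $\sigma\in W^{1,1}(0,T)$ and $r>0$, the \emph{play} $\xi_r\in W^{1,1}(0,T)$ is determined by
\[
|\sigma-\xi_r|\le r,\quad \dot\xi_r(\sigma-\xi_r)=r|\dot\xi_r|,\quad
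\xi_r(0)=\max\{\sigma(0)-r,\min\{0,\sigma(0)+r\}\}.
\]
It is $1$-Lipschitz in $r$, vanishes for $r\ge\max|\sigma|$, and extends to a Lipschitz continuous operator on $C[0,T]$, see \cite{k96}. The Preisach operator is
\[
\PP[\sigma]=\int_0^\infty\!\!\int_0^{\xi_r}\psi(r,v)\dd v\dd r .
\]

\begin{hypothesis}\label{h1}
There are positive constants $\beta_0,\psi_0,\psi_1$ such that
\begin{itemize}
\item[\rm(i)] $\beta(0)=0$, $\beta'\ge\beta_0$, and $\beta'$ is Lipschitz continuous on $\R$;
\item[\rm(ii)] $\psi$ is continuous on $\Pi=(0,\infty)\times\R$, and $\psi_0\le\psi\le\psi_1$.
\end{itemize}
\end{hypothesis}

This hypothesis is in force throughout. A constant $\psi$ is the Rayleigh law. Every bounded continuous nonnegative density satisfies (ii) after an arbitrarily small constant is added.

To see the connection with \cite{km}, take there constant temperature, no viscosity or couple stress, a constant self-similarity function $f$, and the feedback parameter $\alpha=-c/(c\kappa+e^2)$. The Preisach input is then proportional to the stress, and the rod equation has the form \eqref{wave}. The densities in \cite{km} are integrable, however, and ours are not.

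A point $(r,v)\in\Pi$ represents a \emph{relay}, which is switched to $1$ when $\sigma$ rises above $v+r$ and to $0$ when $\sigma$ falls below $v-r$. For continuous inputs its value is $\one_{\{v<\xi_r\}}$ for a.e.\ $(r,v)$, see \cite{k89}. To allow for weak limits, we let $\chi(r,v)\in[0,1]$ be the fraction of relays which are on. Put $\dd\mu=\psi\dd r\dd v$ and $\chi^\circ=\one_{\{v<0\}}$. A \emph{state} is a pair $s=(\sigma,\chi)\in\R\times L^\infty(\Pi;[0,1])$ such that
\begin{gather}
\chi=1\ \text{ a.e.\ on }\{v+r<\sigma\},\qquad \chi=0\ \text{ a.e.\ on }\{v-r>\sigma\},\label{conf}\\
\chi_v\pm\chi_r\le0\ \text{ in distributions},\qquad \int r|\chi-\chi^\circ|\dd\mu<\infty.\label{mono}
\end{gather}
The first condition in \eqref{mono} says that $\chi$ is nonincreasing in each of the two thresholds. We write $\St$ for the set of states and $s^\circ=(0,\chi^\circ)$. The strain and the stored energy of a state are
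\[
\eps(s)=\beta(\sigma)+\int(\chi-\chi^\circ)\dd\mu,\qquad
V(s)=\int_0^\sigma k\beta'(k)\dd k+\int v(\chi-\chi^\circ)\dd\mu .
\]
Note that $v(\chi-\chi^\circ)\ge0$, so $V\ge\beta_0\sigma^2/2$. For two states $s,s'$ we write $[\sigma]=\sigma'-\sigma$, $[\chi]=\chi'-\chi$, etc., $\bar\sigma=(\sigma+\sigma')/2$, and
\begin{gather*}
d(s,s')=\int r|[\chi]|\dd\mu,\qquad A(s,s')=R(s,s')-d(s,s'),\\
R(s,s')=\bar\sigma[\eps]-[V]=\int_\sigma^{\sigma'}(\bar\sigma-k)\beta'(k)\dd k+\int(\bar\sigma-v)[\chi]\dd\mu .
\end{gather*}
We shall see that a shock from $s$ to $s'$ dissipates the energy $R$. The part $d$ is due to hysteresis, and $A$ is the excess.

Moving the stress \emph{monotonically} from $\sigma$ to $\sigma'$ takes $s$ to the state $s^*=(\sigma',\chi^*)$, where $\chi^*=\chi$ on $\{|\sigma'-v|\le r\}$ and $\chi^*$ is given by \eqref{conf} elsewhere. The function $G:\sigma'\mapsto\eps(s^*)$ is the \emph{branch} issuing from $s$. For $\sigma'>\sigma$, the substitution $k=v+r$ gives
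\begin{equation}\label{branch}
\begin{gathered}
A(s,s^*)=\int_\sigma^{\sigma'}(\bar\sigma-k)G'(k)\dd k,\\
G'(k)=\beta'(k)+\int_0^\infty\big((1-\chi)\psi\big)(r,k-r)\dd r .
\end{gathered}
\end{equation}
The case $\sigma'<\sigma$ is symmetric. Thus $A(s,s^*)$ is the signed area between the branch and its chord.

\begin{lemma}\label{l1}
Let $s,s'\in\St$, $a=|[\sigma]|$, and $d=d(s,s')$. With $C$ depending only on $\beta$ and $\psi$, we have
\begin{gather}
a^3\le Cd,\qquad \int|[\chi]|\dd\mu\le Cd^{2/3},\qquad |R(s,s')|\le Cd,\label{cubic}\\
\int(r+|v|)|\chi-\chi^\circ|\dd\mu\le Cd(s^\circ,s),\label{moment}\\
\tfrac12[\sigma][\eps]-A(s,s')\ge\tfrac12\beta_0a^2,\label{pos}\\
A(s,s')+\frac a2\int|\chi'-\chi^*|\dd\mu\le A(s,s^*).\label{over}
\end{gather}
The left-hand side of \eqref{pos} vanishes only if $s=s'$.
\end{lemma}

\begin{proof}
By \eqref{conf}, $|[\chi]|=1$ for the relays with both thresholds between $\sigma$ and $\sigma'$. Hence
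\begin{equation}\label{tri}
\int_{\{r<a/2\}}r|[\chi]|\dd\mu\ge\psi_0\int_0^{a/2}r(a-2r)\dd r=\frac{\psi_0a^3}{24}.
\end{equation}
Also, $[\chi]\ne0$ implies $|\bar\sigma-v|\le r+a/2$. Therefore, for every $\ell>0$,
\begin{equation}\label{thin}
\int_{\{r<\ell\}}|[\chi]|\dd\mu\le\psi_1(\ell^2+a\ell).
\end{equation}
The integral over $\{r\ge\ell\}$ is at most $d/\ell$, and $\ell=d^{1/3}$ gives the second bound in \eqref{cubic}. It follows that $\int|\bar\sigma-v||[\chi]|\dd\mu\le Cd$. The first integral in $R$ is at most $\operatorname{Lip}(\beta')a^3/12$ in modulus, so $|R|\le Cd$. The same bounds for the pair $s^\circ,s$ give \eqref{moment}. In particular, $\eps$ and $V$ are well defined.

The left-hand side of \eqref{pos} equals
\[
\int_\sigma^{\sigma'}(k-\sigma)\beta'(k)\dd k+\int\big((v-\sigma)[\chi]+r|[\chi]|\big)\dd\mu .
\]
Almost everywhere, $[\chi]>0$ implies $v+r>\sigma$, and $[\chi]<0$ implies $v-r<\sigma$. The last integrand is thus positive wherever $[\chi]\ne0$. This proves \eqref{pos} and the final assertion.

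For \eqref{over}, let for instance $\sigma\le\sigma'$, and put $\zeta=\chi'-\chi^*$. Since $\zeta(\chi^*-\chi)=0$ a.e.,
\[
A(s,s^*)-A(s,s')=\int\big((v-\bar\sigma)\zeta+r|\zeta|\big)\dd\mu .
\]
If $\zeta>0$, then $v+r\ge\sigma'$, and if $\zeta<0$, then $v-r\le\sigma$. In both cases the integrand is at least $a|\zeta|/2$.
\end{proof}

It follows that $(\St,d)$ is a complete metric space on which $\sigma$, $\eps$, $V$ are continuous, and that
\begin{equation}\label{growth}
|\sigma|^3+|\eps(s)|^{3/2}+V(s)\le C\big(1+d(s^\circ,s)\big).
\end{equation}

\section{Statement of the PDE problem}\label{pde}

Let $\Omega\subset\R^N$, $N\le3$, be a bounded smooth domain, let $T>0$, and put $Q=\Omega\times(0,T)$. With a velocity potential $p$ and a source $g\in L^2(Q)$, we write the wave equation as
\begin{equation}\label{sys}
p_t=\sigma,\qquad \eps_t=\Delta p+g .
\end{equation}
Its regularization by Kelvin--Voigt viscosity $\nu>0$, as in \cite{kk,km}, is
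\begin{equation}\label{visc}
\begin{gathered}
p_t=\sigma+\nu\eps_t,\qquad \eps_t=\Delta p+g,\qquad \eps=\beta(\sigma)+\PP[\sigma],\\
p|_{\partial\Omega}=0,\qquad p(0)=p^0,\qquad \sigma(0)=\sigma^0 .
\end{gathered}
\end{equation}
We denote by $s^0(x)$ the state reached monotonically from $s^\circ$ at the stress $\sigma^0(x)$.

\begin{definition}\label{def}
An entropy solution consists of $p\in L^\infty(0,T;H^1(\Omega))$ and a measurable map $s=(\sigma,\chi):Q\to\St$ with $d(s^\circ,s)\in L^1(Q)$ such that
\begin{itemize}
\item[\rm(i)] \eqref{sys} holds in distributions with $\eps=\eps(s)$;
\item[\rm(ii)] $\chi_t$ is a Radon measure on $Q\times\Pi$, and the hysteresis dissipation $\DD(B)=\int_{B\times\Pi}r\psi\dd|\chi_t|$ is a finite measure on $Q$;
\item[\rm(iii)] in distributions on $Q$ we have
\begin{equation}\label{entropy}
\EE:=g\sigma+\operatorname{div}(\sigma\nabla p)-\Big(\frac12|\nabla p|^2+V(s)\Big)_t\ \ge\ \DD .
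\end{equation}
\end{itemize}
\end{definition}

No switching law is included in the definition. By (ii) and slicing \cite[Section 3.11]{afp}, the function $\chi(x,\cdot,r,v)$ has bounded variation for a.e.\ $(x,r,v)$. We take it right continuous and denote its derivative, a measure on $(0,T)$, by $\dot\chi$. Then
\[
\DD=\mathrm dx\otimes\DD_x,\qquad \DD_x=\int r|\dot\chi|\dd\mu,\qquad d\big(s(x,t),s(x,t')\big)\le\DD_x((t,t']).
\]
So for a.e.\ $x$, the curve $s(x,\cdot)$ in $\St$ is right continuous and of bounded variation. We put $s(x,0)=s(x,0+)$. Let $J_x\subset(0,T)$ be the countable set of its jumps. At a jump, brackets refer to the states $s^\pm=s(x,t\pm)$. With $\delta_hu(t)=u(t+h)-u(t)$, we shall often use that
\begin{equation}\label{basic}
\begin{gathered}
\Lambda:=\sup_td\big(s^\circ,s(\cdot,t)\big)\in L^1(\Omega),\\
\int_0^{T-h}d\big(s(x,t),s(x,t+h)\big)\dd t\le h\,\DD_x((0,T)),
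\end{gathered}
\end{equation}
and hence, by \eqref{cubic},
\begin{equation}\label{third}
\|\delta_h\sigma\|_{L^3(\Omega\times(0,T-h))}^3\le Ch\,\DD(Q).
\end{equation}

Our two main results are the following.

\begin{theorem}[Existence]\label{t1}
Let $p^0\in H^1_0(\Omega)$ and $\sigma^0\in L^3(\Omega)$. For each $\nu\in(0,1]$, Problem \eqref{visc} has a unique solution with
\[
p_\nu\in H^1(Q)\cap L^2(0,T;H^2(\Omega)),\qquad \sigma_\nu\in L^2(\Omega;C[0,T]).
\]
Let $\chi_\nu$ be its relay configuration. Every sequence $\nu\to0$ has a subsequence along which
\[
\sigma_\nu\to\sigma\ \text{ strongly in }L^3(Q),\qquad \nabla p_\nu\to\nabla p\ \text{ strongly in }L^2(Q),
\]
and $\chi_\nu\to\chi$ weakly-star in $L^\infty(Q\times\Pi)$. The limit is an entropy solution with $p|_{\partial\Omega}=0$, $p(0)=p^0$, and $s(x,0)=s^0(x)$ for a.e.\ $x$.
\end{theorem}

\begin{theorem}[Structure]\label{t2}
Every entropy solution has the following properties.
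\begin{itemize}
\item[\rm(i)] In addition to \eqref{third}, $\sigma$ belongs to the Besov space $B^{1/3}_{2,\infty}$ locally in $Q$.

\item[\rm(ii)] For a.e.\ $(x,r,v)$, the switching law
\begin{equation}\label{switch}
(\sigma-v)\dot\chi=r|\dot\chi|\quad\text{holds on }(0,T)\setminus J_x .
\end{equation}
For a.e.\ $x$, whenever $J_x\cap(t_0,t_1]=\emptyset$, the configuration $\chi(x,t_1)$ results from $\chi(x,t_0)$ by the classical relay rule with the continuous input $\sigma(x,\cdot)$. In particular, if $s(x,0)=s^0(x)$, then $\eps=\beta(\sigma)+\PP[\sigma]$ at $x$ until a shock arrives there.

\item[\rm(iii)] All excess dissipation is carried by the shocks:
\[
\EE-\DD=\mathrm dx\otimes\sum_{t\in J_x}A(s^-,s^+)\,\delta_{\{t\}} .
\]
For a.e.\ $x$ and all $t\in J_x$ we have $[\sigma]\ne0$ and $A(s^-,s^+)\ge0$. If $s^*$ is reached monotonically from $s^-$ at the stress $\sigma^+$, then
\begin{equation}\label{area}
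\frac12|[\sigma]|\int|\chi^+-\chi^*|\dd\mu\le A(s^-,s^*).
\end{equation}

\item[\rm(iv)] There are countably many Lipschitz functions $\tau_j:\R^N\to\R$ and measurable sets $\Omega_j\subset\Omega$ such that $J_x=\{\tau_j(x):x\in\Omega_j\}$ for a.e.\ $x$. For a.e.\ $x\in\Omega_j$, the jump at $\tau_j(x)$ satisfies
\[
[\eps]=|\nabla\tau_j(x)|^2[\sigma],\qquad |\nabla\tau_j(x)|^2\ge\beta_0,
\]
and $(\sigma,\eps)(x+\lambda y,\tau_j(x)+\lambda z)$ converges in $L^1_{\rm loc}(\R^{N+1})$, as $\lambda\downarrow0$, to the plane shock equal to $(\sigma^\pm,\eps^\pm)$ on $\{\pm(z-\nabla\tau_j(x)\cdot y)>0\}$.

\item[\rm(v)] If
\begin{equation}\label{convex}
\operatorname{Lip}(\beta')+\int_0^\infty\operatorname{Lip}\psi(r,\cdot)\dd r<\frac{\psi_0}{2},
\end{equation}
then $J_x=\emptyset$ for a.e.\ $x$, and equality holds in \eqref{entropy}.
\end{itemize}
\end{theorem}

Condition \eqref{convex} makes the loops convex, as in \cite{k96}. Under it, the two theorems solve \eqref{wave} with the classical operator $\PP$ for all data of finite energy. In general, one might wish to add the usual rule $s^+=s^*$ on shocks. This rule does not survive strong limits.

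\begin{example}\label{ex}
Let $N=1$, $g=0$, $\psi\equiv1$, and $\beta(k)=m^2k+b(k)$, where $b\in C_c^\infty(\R)$, $m^2>\max|b'|$, and
\[
b(0)=0,\quad b(1)=-\tfrac74,\quad b(2)=-2,\quad \int_0^1b\dd k=1,\quad \int_1^2b\dd k=-2 .
\]
Raise the stress from $s^\circ$ to $2$, reaching $s_1$, and then lower it to $1$, reaching $s_2$. The two branches are $\beta(k)+k^2/2$ and $\beta(k)+2-(2-k)^2/4$. Thus $\eps=m^2\sigma$ in all three states, and
\[
A(s^\circ,s_1)=\int_0^2b\dd k+\frac43=\frac13,\qquad A(s_1,s_2)=-\int_1^2b\dd k-\frac{23}{12}=\frac1{12}.
\]
Let $s$ equal $s^\circ$, $s_1$, $s_2$ for $t-mx$ in $(-\infty,0)$, $[0,\eta)$, $[\eta,\infty)$, respectively, and let $p$ be the function of $t-mx$ with $p_t=\sigma$. Then \eqref{sys} holds, and $\EE$ has density $\frac12m^2[\sigma^2]-[V]=R$ on each front. So this is an entropy solution, and both shocks obey the monotone rule. As $\eta\to0$, it tends to an entropy solution with a single shock from $s^\circ$ to $s_2$. The hysteresis output behind this shock is $7/4$, whereas the monotone rule gives $1/2$.
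\end{example}

\section{Proof of the existence theorem}\label{exi}

We first solve \eqref{visc}, then prove compactness of the stress, and finally pass to the limit. The index $\nu$ is omitted in the first two steps, and $C$ is independent of $\nu$.

\subsection{Viscous approximation}

Let $\GG[\sigma]=\beta(\sigma)+\PP[\sigma]$ and $\eps^0=\eps(s^0)$. Given $w\in L^2(Q)$, define $\sigma=\GG^{-1}[\eps^0+\int_0^tw]$ for a.e.\ $x$ by Lemma~\ref{linv}. That lemma gives $|\sigma(t)-\sigma^0|\le C\int_0^t|w|$, so $\sigma\in L^2(\Omega;C[0,T])$. Solve the heat equation $p_t-\nu\Delta p=\sigma+\nu g$ with the data from \eqref{visc}, and put $\tilde w=\Delta p+g$. For two inputs, testing the difference of the heat equations by $-\Delta(p_1-p_2)$ yields, with $Q_t=\Omega\times(0,t)$,
\[
\nu^2\|\tilde w_1-\tilde w_2\|^2_{L^2(Q_t)}\le\|\sigma_1-\sigma_2\|^2_{L^2(Q_t)}\le C\int_0^t\|w_1-w_2\|^2_{L^2(Q_{t'})}\dd t' .
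\]
An iterate of $w\mapsto\tilde w$ is therefore a contraction, and its fixed point gives the unique solution of \eqref{visc}.

By Lemma~\ref{linv}, $\sigma(x,\cdot)$ is absolutely continuous. For $\chi=\one_{\{v<\xi_r\}}$, the coarea formula shows that $\DD$ has the density $\int_0^\infty r|\dot\xi_r|\psi(r,\xi_r)\dd r$. The definition of the play gives $\sigma\eps_t=V_t+\DD$. Multiplying $\eps_t=\Delta p+g$ by $p_t$, we obtain
\begin{equation}\label{vener}
\Big(\frac12|\nabla p|^2+V\Big)_t-\operatorname{div}(p_t\nabla p)+\DD+\nu\eps_t^2=gp_t .
\end{equation}

\subsection{Estimates independent of $\nu$}

We have $d(s^\circ,s^0)\le C|\sigma^0|^3$. Integration of \eqref{vener}, the bound $V\ge\beta_0\sigma^2/2$, and the Gronwall lemma give
\begin{equation}\label{est}
\|\nabla p\|_{L^\infty(0,T;L^2)}+\|p_t\|_{L^2(Q)}+\nu\|\eps_t\|_{L^2(Q)}^2+\DD(Q)+\|\Lambda\|_{L^1(\Omega)}\le C .
\end{equation}
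By \eqref{growth}, $\sigma$ is bounded in $L^\infty(0,T;L^3)$ and $\eps$ in $L^\infty(0,T;L^{3/2})$.

We claim that
\begin{equation}\label{enu}
e_\nu:=\nu(\eps-\eps^0)=p-p^0-\int_0^t\sigma\dd t'\ \to\ 0\quad\text{in }L^3(Q).
\end{equation}
Convergence in $L^2(Q)$ follows from \eqref{est}, so we only need equi-integrability of $|e_\nu|^3$. Put $\hat p(x)=\max_t|p(x,t)|$. Since $\hat p^{\,4}\le|p^0|^4+4\int_0^T|p|^3|p_t|\dd t$ and $H^1(\Omega)\subset L^6(\Omega)$, the functions $\hat p$ are bounded in $L^4(\Omega)$. It thus suffices to prove
\begin{equation}\label{point}
|e_\nu|\le C(1+\hat p+|\sigma^0|).
\end{equation}
Fix $x$ and let $M=\max_t|\sigma|$. If $M\le2|\sigma^0|$, then \eqref{point} follows from the identity in \eqref{enu}. Otherwise let, say, $\sigma(t_1)=M$, and let $t_0$ be the last time before $t_1$ with $\sigma=M/2$. We have $\xi_r(t_1)=(M-r)^+\ge\xi_r(t_0)$, and the relays with both thresholds in $(M/2,M)$ switch on between these times. Hence
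\[
\frac{\nu\psi_0M^2}{16}\le\nu\big(\eps(t_1)-\eps(t_0)\big)=p(t_1)-p(t_0)-\int_{t_0}^{t_1}\sigma\dd t\le2\hat p .
\]
Since $|\eps|\le C(1+M^2)$, this proves \eqref{point} and \eqref{enu}.

Write $u_h(t)=h^{-1}\int_t^{t+h}u$. By \eqref{enu}, $\sigma_h=h^{-1}\delta_h(p-e_\nu)$. The embedding $H^1(Q)\subset L^3(Q)$ is compact, so for fixed $h$ the functions $\sigma_h$ are relatively compact in $L^3(Q_{T-h})$ along any sequence $\nu\to0$. By \eqref{third} and \eqref{est},
\[
\|\sigma-\sigma_h\|_{L^3(Q_{T-h})}+\|\sigma\|_{L^3(Q\setminus Q_{T-h})}\le Ch^{1/3}.
\]
Therefore the stresses are relatively compact in $L^3(Q)$.

\subsection{Passage to the limit}

Choose a subsequence such that $\sigma_\nu\to\sigma$ and $p_\nu\to p$ in $L^3(Q)$, and $\chi_\nu\to\chi$ weakly-star. Then $(p_\nu)_t\to\sigma$ in $L^2(Q)$, $p\in L^\infty(0,T;H^1_0)$, and $p(0)=p^0$. Condition \eqref{conf} can be written as
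\[
(1-\chi)(\sigma-v-r)^+=\chi\,(v-r-\sigma)^+=0,
\]
so it passes to the limit. Condition \eqref{mono}, the integrability of $d(s^\circ,s)$, and Definition~\ref{def}\,(ii) follow by linearity and lower semicontinuity. By Lemma~\ref{l1},
\begin{equation}\label{tail}
\pi_\nu^K:=\int_{\{r+|v|\ge K\}}|\chi_\nu-\chi^\circ|\dd\mu\le C\min\{\Lambda_\nu^{2/3},\Lambda_\nu/K\}.
\end{equation}
Hence $\eps_\nu\to\eps(s)$ weakly in $L^{3/2}(Q)$, and
\begin{equation}\label{integr}
\eps(t)-\eps^0=\int_0^t(\Delta p+g)\dd t' .
\end{equation}
In particular, \eqref{sys} holds.

\emph{The velocity.} For $\phi\in C_c^\infty(0,T)$, test the second equation in \eqref{visc} by $\phi p_\nu$:
\[
\int_Q\phi|\nabla p_\nu|^2=\int_Q\Big(g\phi p_\nu+(\eps_\nu-\eps^0)\big(\phi'p_\nu+\phi\sigma_\nu-\tfrac12\phi'e_\nu\big)\Big).
\]
By \eqref{enu}, the right-hand side tends to $\int_Q\big(g\phi p+(\eps-\eps^0)(\phi p)_t\big)$. This equals $\int_Q\phi|\nabla p|^2$, as one sees by testing \eqref{sys} with time mollifications of $\phi p$. Together with \eqref{est}, this gives $\nabla p_\nu\to\nabla p$ in $L^2(Q)$.

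\emph{The energy inequality.} The energy stored in distant relays might concentrate, and we must show that it cannot be released later. Let $V^K$ and $\DD^K$ be defined as $V$ and $\DD$, with the relay integrals restricted to $\{r+|v|<K\}$. For the other relays split $v=v_1+v_2$, where $v_1$ is the projection of $v$ onto $[-r,r]$. Then $v_1\chi_t+r|\chi_t|\ge0$. Moreover, $|v_2|\le|\sigma|$ wherever $\chi\ne\chi^\circ$, by \eqref{conf}. For $0\le\phi\in C_c^\infty(Q)$, identity \eqref{vener} thus implies
\begin{multline*}
\int_Q\Big(\phi_t\big(\tfrac12|\nabla p_\nu|^2+V_\nu^K\big)+(p_\nu)_t(g\phi-\nabla p_\nu\cdot\nabla\phi)\Big)\\
\ge\int_Q\phi\dd\DD_\nu^K-\|\phi_t\|_\infty\int_Q|\sigma_\nu|\pi^K_\nu .
\end{multline*}
By \eqref{tail}, the last integral is at most $C\ell/K+C\|(|\sigma_\nu|-\ell)^+\|_{L^3(Q)}$ for every $\ell>0$. Since $\sigma_\nu$ converges in $L^3(Q)$, that integral tends to zero as $K\to\infty$, uniformly in $\nu$. For fixed $K$, the left-hand side converges as $\nu\to0$, and the dissipation term is lower semicontinuous. Letting then $K\to\infty$, we obtain \eqref{entropy}.

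\emph{The initial state.} Extend $s_\nu$ and $s$ by $s^0$ to $t<0$. The dissipation of the extended limit has the mass $\int_\Omega d(s^0,s(0+))\dd x$ on $\{t=0\}$. Integrating \eqref{vener} and using lower semicontinuity, we get for a.e.\ $t$
\[
\int_\Omega\Big(\tfrac12|\nabla p(t)|^2+V(s(t))+d(s^0,s(0+))\Big)\le\int_\Omega\Big(\tfrac12|\nabla p^0|^2+V(s^0)\Big)+\int_{Q_t}g\sigma .
\]
Let $t\to0$. Since $\nabla p(t)\to\nabla p^0$ weakly, it follows that
\[
\int_\Omega\Big(V(s(0+))-V(s^0)+d(s^0,s(0+))\Big)\dd x\le0 .
\]
By \eqref{integr}, $\eps(0+)=\eps^0$. The integrand is therefore the left-hand side of \eqref{pos} for the pair $s^0,s(0+)$. Lemma~\ref{l1} gives $s(0+)=s^0$ a.e., and Theorem~\ref{t1} is proved.

\section{Proof of the structure theorem}\label{str}

Let $(p,s)$ be any entropy solution. By \eqref{growth} and \eqref{basic}, $\sup_t|\sigma|\in L^3(\Omega)$ and $\sup_t|\eps|\in L^{3/2}(\Omega)$.

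\subsection{Regularity}

Lemma~\ref{l1} gives $|\delta_h\eps|\le C(1+\Lambda)^{1/3}d(s(t),s(t+h))^{1/3}$, so $\|\delta_h\eps\|_{L^{3/2}}\le Ch^{1/3}$. Also $\|\delta_hp\|_{L^3}\le Ch$. For $0\le\phi\in C_c^\infty(Q)$ and small $h$, apply $\delta_h$ to \eqref{sys} and test by $\phi\,\delta_hp$. Using \eqref{third}, we get
\[
\int_Q\phi|\delta_h\nabla p|^2=\int_Q\phi\,\delta_h\eps\,\delta_h\sigma+O(h)\le Ch^{2/3}.
\]
Since $\nabla\sigma_h=h^{-1}\delta_h\nabla p$, a translation by $y\in\R^N$ changes $\sigma$ in $L^2_{\rm loc}$ by at most $C(h^{1/3}+|y|h^{-2/3})$. The choice $h=|y|$ proves (i).

\subsection{Energy balance at a material point}

Put $R_h(x,t)=h^{-1}R(s(x,t),s(x,t+h))$. We compute its limit in two ways.

\begin{lemma}\label{l2}
As $h\to0$, $R_h\to\EE$ in distributions on $Q$.
\end{lemma}

\begin{proof}
Averaging \eqref{sys} in time gives $h^{-1}\delta_h\eps=\Delta p_h+g_h$. Let $\phi\in C_c^\infty(Q)$ and let $h$ be small. For smooth $u$, integration by parts yields
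\[
\int_Q\phi u_t\Big(\frac{\delta_h\eps}h-g_h\Big)=\int_Q\Big(\nabla u\cdot\Big(\phi_t\nabla p_h+\phi\frac{\delta_h\nabla p}h\Big)-u_t\nabla\phi\cdot\nabla p_h\Big).
\]
By mollification, this holds whenever $\nabla u\in L^2$ and $u_t\in L^3$. Take $u(t)=\frac12(p(t)+p(t+h))$. Then $\nabla u\cdot\delta_h\nabla p=\frac12\delta_h|\nabla p|^2$ and $u_t\delta_h\eps=hR_h+\delta_hV$. We move these two differences onto $\phi$ and let $h\to0$, which gives
\[
\int_Q\phi R_h\to\int_Q\Big(\phi_t\big(\tfrac12|\nabla p|^2+V\big)-\sigma\nabla p\cdot\nabla\phi+g\sigma\phi\Big).\qedhere
\]
\end{proof}

Now fix $x$ outside a null set. If $t\notin J_x$ and $|\sigma(t)-v|>r$, then $\chi(\cdot,r,v)$ is constant near $t$, by \eqref{conf}. So for a.e.\ relay,
\begin{equation}\label{supp}
|\sigma-v|\le r\qquad|\dot\chi|\text{-a.e.\ on }J_x^c=(0,T)\setminus J_x .
\end{equation}
In view of \eqref{cubic}, we can define the finite measure
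\[
\EE_x=\sum_{t\in J_x}R(s^-,s^+)\,\delta_{\{t\}}+\one_{J_x^c}\int(\sigma-v)\dot\chi\dd\mu .
\]

\begin{lemma}\label{l3}
For every $\phi\in C_c(0,T)$ we have $\int\phi R_h(x,t)\dd t\to\int\phi\dd\EE_x$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and split $R=R'+R''$, where $R'=\int_{\{r>\eta\}}(\bar\sigma-v)[\chi]\dd\mu$. Write $\bar\sigma(t)=\frac12(\sigma(t)+\sigma(t+h))$. For each relay, Fubini's theorem gives
\[
\frac1h\int\phi(\bar\sigma-v)\delta_h\chi\dd t=\int\Big(\frac1h\int_{\tau-h}^\tau\phi(\bar\sigma-v)\dd t\Big)\dot\chi(\mathrm d\tau).
\]
The inner average tends to $\phi(\tau)\big(\frac12(\sigma(\tau-)+\sigma(\tau+))-v\big)$ for every $\tau$. A relay with $\dot\chi\ne0$ satisfies $|v|\le r+\sup|\sigma|$, so for $r>\eta$ these averages are bounded by a constant times $r$. By dominated convergence, the contribution of $R'$ tends to the part of $\int\phi\dd\EE_x$ which comes from the relays with $r>\eta$.

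For two states with $a=|[\sigma]|\le\eta$, estimate \eqref{thin} with $\ell=a$ and \eqref{tri} show that
\[
|R''|\le Ca^3+\int_{\{r\le\eta\}}\Big(r+\frac a2\Big)|[\chi]|\dd\mu\le C\int_{\{r\le\eta\}}r|[\chi]|\dd\mu,
\]
with $C$ independent of $\eta$. Put $\omega(\eta)=\int_{\{r\le\eta\}}r|\dot\chi|((0,T))\dd\mu$. Since $\sigma$ has one-sided limits everywhere, the set $I$ of its jumps larger than $\eta/2$ is finite, and for small $h$ we have $|\delta_h\sigma(t)|\le\eta$ unless $(t,t+h]$ meets $I$. The contribution of $R''$ from the latter times tends to $\sum_I\phi R''(s^-,s^+)$. The contribution from all other times is at most $C\|\phi\|_\infty\omega(\eta)$. The same bound holds for the terms of $\int\phi\dd\EE_x$ not yet accounted for, namely $\sum_{J_x\setminus I}\phi R''$ and, by \eqref{supp}, the relays with $r\le\eta$ on $J_x^c$. Since $\omega(\eta)\to0$ as $\eta\to0$, the lemma follows.
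\end{proof}

By \eqref{cubic} and \eqref{basic}, $\int|R_h(x,t)|\dd t\le C\DD_x((0,T))$, and the right-hand side is integrable in $x$. The two lemmas and dominated convergence give $\EE=\mathrm dx\otimes\EE_x$. We test \eqref{entropy} by products $\phi_1(x)\phi_2(t)$, with $\phi_2$ in a countable dense set of nonnegative functions, and conclude that
\begin{equation}\label{key}
\EE_x\ge\DD_x\quad\text{for a.e.\ }x .
\end{equation}

On $J_x^c$, the measures $r|\dot\chi|-(\sigma-v)\dot\chi$ are nonnegative by \eqref{supp}, and their $\mu$-integral is nonpositive by \eqref{key}. This proves \eqref{switch} and the formula for $\EE-\DD$. At $t\in J_x$ we have $\DD_x(\{t\})=d(s^-,s^+)$, so \eqref{key} means $A(s^-,s^+)\ge0$. As $s^-\ne s^+$, Lemma~\ref{l1} yields \eqref{area} and
\begin{equation}\label{speed}
[\sigma]\ne0,\qquad [\eps]/[\sigma]\ge\beta_0 .
\end{equation}
Thus (iii) holds.

To finish (ii), let $J_x\cap(t_0,t_1]=\emptyset$. The continuous function $\sigma|_{[t_0,t_1]}$ has only countably many local extreme values, so for a.e.\ relay the thresholds $v\pm r$ are not among them. If $|\sigma-v|<r$ on $[t_0,t_1]$, then $\chi$ is constant by \eqref{switch}. Otherwise let $t^*$ be the last time with $|\sigma-v|\ge r$, say $\sigma(t^*)\ge v+r$. There is $t'\le t^*$ such that $\sigma(t')>v+r$ and $\sigma>v-r$ on $[t',t_1]$. Then $\chi(t')=1$, and $\chi$ is nondecreasing on $[t',t_1]$ by \eqref{switch}. Hence $\chi(t_1)=1$. This is the classical relay rule.

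\subsection{Shock fronts}

The proof of (iv) rests on a Liouville property.

\begin{lemma}\label{l4}
Let $m>0$. Let $H:\R^N\times\R\to\{0,1\}$ be measurable, nondecreasing in the last variable $z$, and satisfy $m^2H_{zz}=\Delta_yH$ in distributions. Then $H=\one_{\{z>c+n\cdot y\}}$ a.e., with $|n|=m$ and an offset $c\in[-\infty,\infty]$.
\end{lemma}

\begin{proof}
Write $H=\one_{\{z>\vartheta(y)\}}$ with $\vartheta(y)\in[-\infty,\infty]$. For $k>0$, put $F_k=e^{ik\vartheta}$ where $\vartheta$ is finite and $F_k=0$ elsewhere. The measure $H_z$ solves the same equation. Test it by $\phi(y)e^{ikz}\zeta(z/\ell)$, with a cut-off function $\zeta$, and let $\ell\to\infty$. This gives $\Delta F_k+m^2k^2F_k=0$. So $F_k$ is smooth, and $|F_k|$ is identically $0$ or identically $1$.

In the first case, $H$ is independent of $z$ and harmonic, hence constant. In the second case $F_k=e^{ik\Phi_k}$ with $\Phi_k$ real and smooth. The equation gives $\Delta\Phi_k=0$ and $|\nabla\Phi_k|=m$, so $\Phi_k$ is affine. Almost everywhere, $\vartheta-\Phi_1\in2\pi\mathbb Z$ and $\vartheta-\Phi_{\sqrt2}\in\sqrt2\pi\mathbb Z$. The affine function $\Phi_1-\Phi_{\sqrt2}$ thus takes a.e.\ values in a countable set and is constant. As $\sqrt2$ is irrational, this constant determines both integers. Hence $\vartheta-\Phi_1$ is constant.
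\end{proof}

\emph{Step 1: Blow-up.} After a null set of points $x$ is removed, $\{(x,t):t\in J_x\}$ is a Borel set with countable sections. By the Lusin--Novikov theorem it is a countable union of Borel graphs. It suffices to treat one of them, $t=\tau(x)$.

Put $w=\eps-\int_0^tg$ and $U=(\sigma,w)$. Then $w_{tt}=\Delta\sigma$, $[w]=[\eps]$, and $\sup_t|U|\in L^1(\Omega)$. By the theorems of Lusin and Egorov, the domain of $\tau$ is exhausted up to a null set by countably many compact sets $F$ with two properties. The functions $\tau$ and $U^\pm(x)=U(x,\tau(x)\pm)$ are continuous on $F$, and the one-sided limits defining $U^\pm$ are uniform on $F$. We may require the same for $\eps$. Fix such an $F$. Almost every $x_0\in F$ is a Lebesgue point of $\one_{\Omega\setminus F}(1+\sup_t|U|+\sup_t|\eps|)$. For such $x_0$ define
\begin{gather*}
U_\lambda(y,z)=U(x_0+\lambda y,\tau(x_0)+\lambda z),\qquad H_\lambda=\one_{\{z>\tau_\lambda(y)\}},\\
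\tau_\lambda(y)=\lambda^{-1}\big(\tau(x_0+\lambda y)-\tau(x_0)\big),
\end{gather*}
with $\tau_\lambda(y)=0$ if $x_0+\lambda y\notin F$. By the choice of $F$ and $x_0$,
\begin{equation}\label{blow}
U_\lambda-U^-(x_0)-[U](x_0)H_\lambda\to0\quad\text{in }L^1_{\rm loc}(\R^{N+1}),
\end{equation}
and likewise for $\eps$.

For a mollifier $\varrho$ in $z$, the functions
\[
(\Delta_y+\partial_z^2)(\varrho*\sigma_\lambda)=\varrho''*(w_\lambda+\sigma_\lambda)
\]
are bounded in $L^1_{\rm loc}$. So $\varrho*\sigma_\lambda$ is relatively compact in $L^1_{\rm loc}$ as $\lambda\to0$. By \eqref{blow} and $[\sigma]\ne0$, the same is true of $\varrho*H_\lambda$. Monotonicity in $z$ makes $H_\lambda-\varrho*H_\lambda$ uniformly small in $L^1_{\rm loc}$ when $\varrho$ has small support. Hence $H_\lambda$ is relatively compact. By \eqref{blow} and \eqref{speed}, each of its limits is as in Lemma~\ref{l4}, with $m^2=[\eps]/[\sigma]$ taken at $x_0$.

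\emph{Step 2: For a.e.\ $x_0$, every limit has offset zero.} The mean of $\one_{\{z>c+n\cdot y\}}$ over $Z=\{|y|<1,\ |z|<2m\}$ is a nonincreasing function $\gamma(c)$, equal to $\frac12-\frac c{4m}$ for $|c|\le m$. Let $\gamma_\lambda$ be the mean of $H_\lambda$ over $Z$. Since $H_{\lambda/2}(y,z)=H_\lambda(y/2,z/2)$, halving $\lambda$ along a convergent sequence doubles the offset of the limit.

Suppose that some limit has offset $c<-\eta$, where $0<\eta<m/2$. Then $\gamma_\lambda\ge\gamma(-\eta)$ for some arbitrarily small $\lambda$. For all sufficiently small $\lambda$, this inequality implies $\gamma_{\lambda/2}\ge\gamma(-\eta)$. Otherwise some limit would have an offset $c'$ with $\gamma(c')\ge\gamma(-\eta)\ge\gamma(2c')$, that is, $c'\le-\eta\le2c'$, which is impossible.

Consequently, there is $\lambda_0$ such that all limits along $2^{-j}\lambda_0$ have offset at most $-\eta$. This set of offsets is invariant under division by $2$, so it consists of $-\infty$ alone. It follows that $H_\lambda\to1$, and therefore
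\begin{equation}\label{dens}
\{x\in F:\tau(x)\ge\tau(x_0)\}\ \text{ has density zero at }x_0 .
\end{equation}

The points satisfying \eqref{dens} form a null set. If not, the densities would converge uniformly on a subset $F'$ of positive measure. Take an arbitrarily small ball $B$ with $|F'\cap B|\ge|B|/2$. At least half of the pairs $(x,x_0)\in(F'\cap B)^2$ satisfy $\tau(x)\ge\tau(x_0)$. So for some $x_0\in F'\cap B$, the set in \eqref{dens} fills at least a quarter of $B$. This contradicts the uniform convergence. Positive offsets are excluded symmetrically.

\emph{Step 3: Conclusion.} For a.e.\ $x_0$, every sequence $\lambda\to0$ now has a subsequence along which $\tau_\lambda(y)\to n\cdot y$ locally in measure, with $|n|=m$. Hence
\[
\operatorname*{ap\,lim\,sup}_{x\to x_0}\frac{|\tau(x)-\tau(x_0)|}{|x-x_0|}\le m<\infty .
\]
By \cite[Theorem 3.1.8]{fed}, a set on which this approximate upper limit is finite is a countable union of measurable sets on each of which $\tau$ is Lipschitz. We extend these restrictions to Lipschitz functions $\tau_j$ on $\R^N$. At a.e.\ point of each set, Rademacher's theorem forces $n=\nabla\tau_j(x_0)$ for every subsequence. Together with \eqref{speed} and \eqref{blow}, this proves (iv).

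\subsection{Convex loops}

Assume \eqref{convex}, and let $L$ denote its left-hand side. By \eqref{area}, it suffices to show that $A(s,s^*)<0$ whenever $\sigma'\ne\sigma$. By symmetry we take $\sigma'>\sigma$, and by \eqref{branch} we only need $G'$ to be strictly increasing outside a null set.

Put $q_k(r)=1-\chi(r,k-r)$. This function is integrable for a.e.\ $k>\sigma$. For a.e.\ pair $k'>k>\sigma$ and $\ell=(k'-k)/2$, condition \eqref{mono} gives $q_{k'}(r)\ge q_k(r)$ and $q_{k'}(r+\ell)\ge q_k(r)$, while \eqref{conf} gives $q_{k'}=1$ on $(0,\ell)$. Hence $\int_0^\infty(q_{k'}-q_k)\dd r\ge\ell$, and
\[
G'(k')-G'(k)\ge\psi_0\int_0^\infty(q_{k'}-q_k)\dd r-L(k'-k)\ge\Big(\frac{\psi_0}2-L\Big)(k'-k)>0 .
\]
So there are no shocks, and $\EE=\DD$ by (iii). The proof of Theorem~\ref{t2} is complete.

\section{Inversion of the constitutive operator}\label{inv}

The next lemma is essentially due to Brokate and Visintin \cite{bv}, see also \cite[Section II.3]{k96}. We include the argument because our $\beta$ is nonlinear and $\mu$ is infinite. Let $|u|_{[0,t]}=\max_{[0,t]}|u|$.

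\begin{lemma}\label{linv}
The operator $\GG[\sigma]=\beta(\sigma)+\PP[\sigma]$ is a bijection of $C[0,T]$, and
\begin{equation}\label{lip}
\beta_0|\sigma_1-\sigma_2|_{[0,t]}\le2\,|\GG[\sigma_1]-\GG[\sigma_2]|_{[0,t]} .
\end{equation}
If $\GG[\sigma]$ is absolutely continuous, then so is $\sigma$.
\end{lemma}

\begin{proof}
As $\GG$ is continuous, it suffices to prove \eqref{lip} for inputs which are monotone on the intervals of a partition $0=t_0<\dots<t_n=t$. The values $\xi^i_j(r)$ of the plays at $t_j$ satisfy
\[
\xi^i_j(r)=\max\{\sigma_i(t_j)-r,\min\{\sigma_i(t_j)+r,\xi^i_{j-1}(r)\}\},\qquad \xi^i_{-1}=0 .
\]
Put $\eta=|\GG[\sigma_1]-\GG[\sigma_2]|_{[0,t]}$ and
\[
W_j(\ell)=\int_\ell^\infty\!\!\int_{\xi_j^2(r)}^{\xi_j^1(r)}\psi\dd v\dd r,\qquad \ell\ge0 .
\]
We show by induction that $W_j\le\eta$. Suppose that $W_{j-1}\le\eta<\max W_j=W_j(\ell)$. Then $W_j'(\ell)\le0$, so $\xi_j^1(\ell)\ge\xi_j^2(\ell)$. Since $W_j(\ell)>W_{j-1}(\ell)$, for some $r>\ell$ either $\xi^1(r)$ has increased or $\xi^2(r)$ has decreased in this step. Accordingly, $\xi_j^1$ has slope $-1$ or $\xi_j^2$ has slope $1$ on $[0,r]$. In both cases $\xi_j^1-\xi_j^2$ is nonincreasing, hence nonnegative, on $[0,\ell]$. In particular $\sigma_1(t_j)\ge\sigma_2(t_j)$, and
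\[
\eta\ge\beta(\sigma_1(t_j))-\beta(\sigma_2(t_j))+W_j(0)\ge W_j(\ell)>\eta,
\]
a contradiction. By symmetry $|W_j(0)|\le\eta$, so $\beta_0|\sigma_1(t_j)-\sigma_2(t_j)|\le2\eta$. Any point can be added to the partition, and \eqref{lip} follows.

All branches are continuous, strictly increasing, and unbounded. The range of $\GG$ therefore contains all piecewise monotone continuous functions. It is closed by \eqref{lip}, so it equals $C[0,T]$. Finally, comparing $\sigma$ with the input frozen after time $t'$ gives
\[
\beta_0|\sigma(t)-\sigma(t')|\le2\operatorname{Var}_{[t',t]}\GG[\sigma],
\]
which proves the last assertion.
\end{proof}

\end{document}
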